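\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem*{rthmA}{Theorem 1}
\newtheorem*{rthmB}{Theorem 2}
\newcommand{\R}{\mathbb R}
\newcommand{\mcp}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cov}{cov}

\title{Faster Circuit Walks in Linear Optimization:\\ Superlinear Convergence and the Circuit Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circuit walk moves through a polyhedron along potential edge directions, each time as far as feasibility permits. For a linear program with $n$ inequalities, the analysis of the greatest-improvement rule shows that $O(nL)$ steps divide the optimality gap by $2^L$. We prove that $O(n\sqrt L\log^{10}n)$ steps suffice, for arbitrary real data.

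We also prove that every polytope has a vertex that can be reached from every feasible point in $O(n^{3/2}\log^{11}n)$ steps. This bound does not depend on the data. The best published bound of this kind is quadratic.

Both results come from one tool: after a near-linear number of steps, the walk can continue towards its target with most dimensions frozen. We do not settle whether the circuit diameter is always near-linear.
\end{abstract}

\section{Introduction}

The Simplex method solves a linear program (LP) by walking along the edges of its feasible region, and a large part of linear optimization asks how short such walks can be. We consider LPs
\begin{equation}\label{lp}
\min\{\,c^\top x:\ Ax=b,\ Bx\le d\,\}
\end{equation}
with real data, a finite optimum, and a pointed feasible region $\mcp$. Throughout, $n\ge2$ is the number of rows of $B$. A disproof of the polynomial Hirsch conjecture for edge walks was recently reported (see \cite{CW}). Polynomial bounds do hold if the walk may use all the following directions.

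\begin{defn}
A \emph{circuit} is a nonzero $g\in\ker(A)$ for which $Bg$ has inclusion-minimal support among the nonzero vectors of $B\ker(A)$. A \emph{step} from $x\in\mcp$ leads to $x+\alpha g$, where $g$ is a circuit and $\alpha>0$ is the largest value that preserves feasibility. A \emph{circuit walk} is a sequence of steps. The \emph{circuit diameter} is the least $D$ such that every vertex can be reached from every other vertex in at most $D$ steps.
\end{defn}

Two general bounds are known. De Loera, Kafer and Sanit\`a \cite{DKS}, extending \cite{DHL}, showed that greatest-improvement steps halve the optimality gap once every linear number of steps. Natura \cite{Nat} showed that any vertex can be reached in $O(n^2\log n)$ steps. The first bound spends a linear number of steps on each bit of accuracy, and the second on each inequality. This suggests two questions.
\begin{itemize}
\item \emph{Does each further bit of accuracy really cost a linear number of steps?}
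\item \emph{Can one go well below $n^2$ steps with no assumption on the data?}
\end{itemize}

\paragraph{Superlinear convergence.} The answer to the first question is no. Write $\gap(x)$ for $c^\top x$ minus the optimal value.

\begin{thm}\label{thm:conv}
For every LP \eqref{lp}, every $x^0\in\mcp$ and every $L\ge1$, there is a circuit walk of $O(n\sqrt L\log^{10}n)$ steps from $x^0$ to a point $x$ with $\gap(x)\le 2^{-L}\gap(x^0)$.
\end{thm}

Thus, up to logarithmic factors, the number of bits gained grows with the square of the number of steps. For $L\ge n$ the bound is, again up to logarithmic factors, at most the classical iteration bound $O(\sqrt n\,L)$ of interior-point methods \cite{Ren}. It also sharpens the diameter bound of \cite{DKS}.

\begin{cor}\label{cor:diam}
Suppose that, for each inequality of $\mcp$, any two of its nonzero slacks at vertices are within a factor $\rho$ of each other. Then the circuit diameter of $\mcp$ is $O\big(n\sqrt{\log(n\rho)}\,\log^{10}n\big)$.
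\end{cor}

\paragraph{The circuit radius.} We answer the second question when the destination may be chosen in advance.

\begin{thm}\label{thm:rad}
Every polytope described with $n$ inequalities has a vertex that can be reached from every feasible point by a circuit walk of $O(n^{3/2}\log^{11}n)$ steps.
\end{thm}

The cube shows that $n/2$ steps can be necessary. For edge walks the radius and the diameter agree within a factor of two. Circuit walks cannot in general be reversed, so Theorem~\ref{thm:rad} does not bound the circuit diameter.

\paragraph{Freezing.} A greedy step is slow because its progress is divided by the dimension. If we hold many slacks fixed, we walk in a low-dimensional slice of $\mcp$, whose circuits are still circuits of $\mcp$. Two things make this difficult. Maximal steps cannot stop at a prescribed interior point, so we do not control the values at which slacks are fixed. Moreover, the slice must still contain a good target, with room to spare in the other inequalities. Proposition~\ref{prop:freeze} shows that a near-linear number of steps always suffices to reach such a slice, however degenerate $\mcp$ is.

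\paragraph{What is not proved.} The question we would most like to answer is whether every polyhedron has near-linear circuit diameter, and we fall short of it. Our theorems are also existence results. The walks are built with knowledge of their destination, and individual steps may increase the objective.

\subsection{Relevant prior work and comparison with our results}

\paragraph{Diameters.} The circuit diameter was introduced in \cite{BFH}. For a system of $m$ equations in nonnegative variables, Dadush, Koh, Natura and V\'egh \cite{DKNV} proved the bound $O(m^2\log(m+\kappa))$, where $\kappa$ is the circuit imbalance. Natura \cite{Nat} removed $\kappa$, with monotone walks. Polygons can already require linearly many steps \cite{BDF,BNS}. We know of no earlier work on the circuit radius beyond what these diameter bounds imply.

\paragraph{Interior-point methods.} Dadush, Kober and Koh \cite{DKK} asked whether walks between boundary points can perform as well as methods that stay deep in the interior. They matched the straight line complexity of \cite{ADLNV} up to polynomial factors, by an algorithm. Theorem~\ref{thm:conv} gives an existential comparison with the classical bound in which, for $L\ge n$, only logarithmic factors are lost.

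\paragraph{Ideas we borrow.} Lemma~\ref{lem:approach} is the argument of \cite{DHL,DKS} applied to an auxiliary objective. Lemma~\ref{lem:trap} is a variant of Natura's theorem. It uses the trapped variables of \cite{DKNV} and his idea of aiming past the target. The singular subspaces in Section~\ref{sec:conv} come from \cite{ADLNV,DKK}, and the last stage of each phase is related to the long steps of \cite{DKK}. Section~\ref{sec:freeze} uses Maurey's sampling argument \cite{Pis} and a continuous version of the random walk of Lovett and Meka \cite{LM}. To our knowledge, the freezing statement and the chain of faces in Section~\ref{sec:rad} are new.

\section{Preliminaries}

The slack map $x\mapsto d-Bx$ is injective on $\{Ax=b\}$, and it sends circuits to the support-minimal vectors of $B\ker(A)$. We may therefore assume from now on that
\[
\mcp=\{x\in\R^n:\ Ax=b,\ x\ge0\}
\]
and that circuits are the support-minimal nonzero vectors of $\ker(A)$. We use $n$ only as an upper bound on the number of coordinates, so we may assume that it exceeds a large absolute constant. Put
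\[
\ell=\ln n,\qquad \Gamma=\exp(4\ell^{10}).
\]
Inequalities between vectors are coordinatewise. In particular, $x\le Kz$ forces $x_i=0$ whenever $x\in\mcp$ and $z_i=0$. We write $g^+$ and $g^-$ for the positive and negative parts of $g$.

A \emph{slice space} is a subspace $V=\{u\in\ker(A): u_i=0\text{ for }i\in S\}$, where $S\subseteq[n]$. A \emph{walk in $V$} uses only circuits that lie in $V$. We say that $g$ \emph{conforms to} $u$ if each $g_i$ lies between $0$ and $u_i$. We use the following standard fact (see \cite{DKNV}): every $u\in V$ is a sum of at most $\dim V$ circuits that lie in $V$ and conform to $u$.

Let $\dim V\le t$, let $x\in\mcp$, and let $y\in x+V$ be any point, feasible or not. Let $\varphi$ be linear on an orthant containing $y-x$, with $\varphi(y-x)>0$. Then some circuit $g\in V$ conforming to $y-x$ has $\varphi(g)\ge\varphi(y-x)/t$. We call the step along $g$ a \emph{$\varphi$-step towards $y$}. In all our uses, $\varphi(g)>0$ forces $g$ to have a negative entry, so the step length $\alpha$ is finite. If $\alpha=0$ the step is omitted. Conformality gives two properties. A coordinate in which $x$ and $y$ agree does not move, and
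\begin{equation}\label{block}
\alpha<1\quad\Longrightarrow\quad (x+\alpha g)_i=0\ \text{ for some $i$ with } y_i<0.
\end{equation}

\begin{lem}\label{lem:approach}
Let $V$ be a slice space of dimension at most $t$, and let $x,y\in\mcp$ with $y-x\in V$. Let $v\in[0,\infty]^n$ and $K\ge1$ satisfy $y\le v$ and $x\le Kv$. Then a walk in $V$ of at most $\lceil t\ln K\rceil$ steps leads to a point $x'\le 2nv$.
\end{lem}

\begin{proof}
Let $f(u)$ be the sum of $u_i/v_i$ over the indices with $0<v_i<\infty$. Then $f(y)\le n$ and $f(x)\le Kn$. While $f(x)>2n$, take a $(-f)$-step towards $y$. By \eqref{block} it has length at least $1$, so the new value of $f(x)-f(y)$ is at most $1-1/t$ times the old one. Coordinates with $v_i=0$ stay at zero.
\end{proof}

\begin{lem}\label{lem:trap}
Let $V$ be a slice space of dimension at most $t$, and let $x,z\in\mcp$ with $z-x\in V$. Suppose that $x\le n^6z$ outside a set $U$. Then a walk in $V$ of $O(t(|U|+1)\ell)$ steps leads to a point $x'\le 2nz$. If $z$ is a vertex, then $x'=z$.
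\end{lem}

\begin{proof}
Let $T=[n]\setminus U$. Whenever $x\le n^6z$ on $T$, Lemma~\ref{lem:approach}, with $v=z$ on $T$ and $v=\infty$ elsewhere, gives $x\le 2nz$ on $T$ after $O(t\ell)$ steps. It therefore suffices to show how to add one index to $T$ in $O(t\ell)$ further steps.

Pick $j\notin T$. If $x_j\le 6nz_j$, add $j$. Otherwise put $y=z+(z-x)/(2n)$. Then $y\ge0$ on $T$ and $-x_j/(2n)\le y_j\le -x_j/(4n)$. With $x_j$ fixed at its present value, define
\[
f(u)=\sum_{i\in T,\ z_i>0}\frac{u_i}{z_i}+8n^2\,\frac{u_j}{x_j}.
\]
We have $f(x)\le10n^2$ and $-4n\le f(y)\le-1/2$, while $f\ge0$ on $\mcp$. Take $(-f)$-steps towards $y$. Each step of length at least $1$ shrinks $f(x)-f(y)$ by the factor $1-1/t$, and this difference stays at least $1/2$. So within $O(t\ell)$ steps we meet one of length less than $1$. By \eqref{block} it ends with $x_i=0$ for some $i\notin T$, and we add $i$. Since $f$ never increased, $x\le10n^2z$ on $T$.

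Finally, a vertex is the only feasible point whose support lies in the support of that vertex.
\end{proof}

\section{Freezing Coordinates}\label{sec:freeze}

Most of this section concerns only a subspace $E\subseteq\R^T$, where $|T|\le n$ and $r=\dim E\ge\ell^9$. Our goal is the following lemma. The point $y$ is the one we will walk towards, and $x$ is wherever that walk happens to end.

\begin{lem}\label{lem:round}
There is $y\in\one+E$, with $n^{-2}\one\le y\le n^2\one$, that has the following property. For every $x\in\R^T$ with $0\le x\le2ny$, there is $z\in\one+E$ such that
\begin{enumerate}[(i)]
\item $x\le n^6z$ and $z\le n^3\one$;
\item the functionals $u\mapsto u_i$ with $z_i=x_i$ have rank at least $r/\ell^8$ on $E$.
\end{enumerate}
\end{lem}

We apply John's theorem \cite{John} to the convex hull of the coordinate functionals and their negatives. It gives an inner product on $E$, vectors $b_i\in E$ and weights $\omega_i\ge0$ such that
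\[
u_i=\langle b_i,u\rangle\ \ (u\in E),\qquad |b_i|\le1,\qquad \sum_i\omega_ib_ib_i^\top=I,\qquad \sum_i\omega_i=r.
\]
A set $S\subseteq T$ \emph{$\varepsilon$-covers} an index $i$ if $\dist(b_i,\spn b_S)\le\varepsilon$. Let $\cov_\varepsilon(G)$ be the least size of a set that $\varepsilon$-covers every index of $G$. This quantity is subadditive under unions. Put $s_0=\lfloor r/(64\ell)\rfloor$, so that $s_0\ge r/(128\ell)$.

\subsection{A well-conditioned corner}

\begin{lem}\label{lem:corner}
There is $y^0\in\one+E$, with $0\le y^0\le n^2\one$, whose zero set $Z$ satisfies $\cov_{\ell^{-2}}(Z)>s_0$.
\end{lem}

\begin{proof}
Let $h=\sum_i\omega_ib_i$. We first choose $g\in E$ such that
\begin{enumerate}[(a)]
\item $|g_i|\le2\sqrt\ell$ for all $i$;
\item $\dist(g,\spn(h,b_S))^2\ge r/8$ whenever $|S|\le2s_0$.
\end{enumerate}
A standard Gaussian vector in $E$ violates (a) with probability at most $2/n$. For a fixed $S$, the squared distance in (b) is a $\chi^2$ variable with $k\ge r/2$ degrees of freedom, and $\Pr[\chi^2_k\le k/4]\le e^{-9k/64}\le e^{-r/16}$. At most $n^{2s_0}\le e^{r/32}$ sets need to be considered. So a suitable $g$ exists.

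Put $p_i=\omega_i(3\sqrt\ell+g_i)$, so that $\omega_i\le p_i\le5\sqrt\ell\,\omega_i$. Let $p=\sum_ip_ib_i=3\sqrt\ell\,h+g$. Minimize $\langle p,u\rangle=\sum_ip_iu_i$ over all $u\in E$ with $\one+u\ge0$. The optimal value lies between $-\sum_i p_i$ and $0$. Let $u$ be optimal and let $y^0=\one+u$. Then $\sum_i\omega_iy_i^0\le\sum_ip_i\le5\sqrt\ell\,r$, and hence
\[
|u|^2=\sum_i\omega_iu_i^2\le|u|\sum_i\omega_i|u_i|\le6\sqrt\ell\,r\,|u|.
\]
This gives $y^0\le n^2\one$. By LP duality, $p=\sum_{i\in Z}\pi_ib_i$ with $\pi\ge0$ and $\sum_i\pi_i=-\langle p,u\rangle\le5\sqrt\ell\,r$.

Suppose that a set $S$ of size at most $s_0$ were an $\ell^{-2}$-cover of $Z$. Project orthogonally to $\spn b_S$. The image of $p$ is $\sum_{i\in Z}\pi_iw_i$, where the image $w_i$ of $b_i$ has norm at most $\ell^{-2}$. Draw $s_0$ independent indices with probabilities proportional to $\pi$. The rescaled sample mean of the $w_i$ has root mean square error at most
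\[
5\sqrt\ell\,r\cdot\ell^{-2}/\sqrt{s_0}=O(\sqrt r/\ell).
\]
So $p$ lies within $O(\sqrt r/\ell)$ of the span of $2s_0$ of the vectors $b_i$. This contradicts (b).
\end{proof}

\subsection{Making many constraints tight with a small displacement}

\begin{lem}\label{lem:sticky}
Let $S_0\subseteq T$ and $G\subseteq H\subseteq T$, and let $\delta,\varepsilon,s>0$. Let $\delta_i\ge0$ be given for $i\in H$, with $\delta_i\le\delta$ on $G$. Suppose that $\cov_\varepsilon(G)>|S_0|+s(1+\log_2n)$. Then there is $u\in E$ such that
\begin{enumerate}[(i)]
\item $u_i\ge-\delta_i$ for all $i\in H$, and the vectors $b_i$ for which equality holds have rank greater than $s$;
\item $|u_j|\le16\sqrt\ell\,(\delta/\varepsilon)\dist(b_j,\spn b_{S_0})$ for all $j\in T$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a nonempty $G'\subseteq G$ such that no set $S_0\cup S$ with $|S|\le s$ is an $\varepsilon$-cover of half or more of $G'$. Otherwise we could cover half of the remaining indices again and again, and obtain $\cov_\varepsilon(G)\le|S_0|+s(1+\log_2n)$.

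Start at $u(0)=0$ and let $du=\Pi_t\,dW_t$, where $W$ is a Brownian motion in $E$. Here $\Pi_t$ is the orthogonal projection onto the complement of the span of $b_{S_0}$ and of all $b_i$ with $i\in H$ and $u_i(t)=-\delta_i$. A constraint that becomes tight stays tight, so $\Pi_t$ changes finitely often and $|\Pi_tb_i|$ is nonincreasing. Stop at time $\theta=(8\delta/\varepsilon)^2$.

Let $i\in G'$. If $|\Pi_\theta b_i|>\varepsilon$, then the martingale $u_i(t)$ has accumulated quadratic variation at least $\varepsilon^2\theta$ without going below $-\delta$. A continuous martingale is a time-changed Brownian motion \cite[Chapter V]{RY}. By the reflection principle, this event has probability at most $\delta/(\varepsilon\sqrt\theta)=1/8$. So with probability at least $3/4$, at least half of $G'$ is $\varepsilon$-covered by $S_0$ together with a basis of the tight vectors $b_i$. That basis then has more than $s$ elements.

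The quadratic variation of $u_j$ is at most $\theta|\Pi_0b_j|^2$. By the Gaussian tail bound for continuous martingales, $|u_j(\theta)|>2\sqrt{\ell\theta}\,|\Pi_0b_j|$ has probability at most $2/n^2$. Hence (i) and (ii) hold together with positive probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Take $y^0$ and $Z$ from Lemma~\ref{lem:corner}, and write $y^\lambda=(1-\lambda)y^0+\lambda\one$. Let $\eta=n^{-2}$ and $y=y^\eta$. Given $0\le x\le 2ny$, put
\[
H=\{i:x_i\le y_i\},\qquad I=\{i\notin H: y_i\le2\ell^3\eta\},\qquad \varepsilon'=1/(2\ell^3).
\]
The indices of $I$ are the troublesome ones. They are close to the boundary at $y$, but decreasing them does not bring them to their value in $x$. We show that they can either be avoided or be frozen themselves.

\smallskip
\emph{Case 1: some $S_0$ with $|S_0|\le s_0/3$ is an $\varepsilon'$-cover of $I$.}
Since $Z\setminus H\subseteq I$, the set $G=Z\cap H$ has $\cov_{\ell^{-2}}(G)>2s_0/3$. Apply Lemma~\ref{lem:sticky} with
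\[
\delta_i=y_i-x_i,\qquad \delta=\eta,\qquad \varepsilon=\ell^{-2},\qquad s=\frac{s_0}{3(1+\log_2n)},
\]
and put $z=y+u$. Then $|u_j|\le\ell^3\eta$ for all $j$, and $|u_j|\le\eta/2$ on $I$. So $z\ge y/2$ outside $H$, while $z\ge x$ on $H$. In particular $x\le4nz$. Equality $z_i=x_i$ holds on a set of rank greater than $s\ge r/\ell^8$.

\smallskip
\emph{Case 2: $\cov_{\varepsilon'}(I)>s_0/3$.}
For $i\in I$ we have $y_i<x_i\le4n\ell^3\eta\le1$. So there is $\lambda_i\in(\eta,1]$ at which $y_i^{\lambda_i}=x_i$. Let $\nu=\ell^{-4}$. Cover $(\eta,1]$ by at most $3\ell^5$ intervals $(\lambda/(1+\nu),\lambda]$ with $\lambda\le 1$. By subadditivity, for one of them the set $G$ of indices $i\in I$ with $\lambda_i$ in the interval has $\cov_{\varepsilon'}(G)>s_0/(9\ell^5)$.

On $G$ we have $0\le y_i^\lambda-x_i\le\nu\lambda$. Apply Lemma~\ref{lem:sticky} with $G$ in the role of $H$, with $S_0=\emptyset$, and with
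\[
\delta_i=y^\lambda_i-x_i,\qquad \delta=\nu\lambda,\qquad \varepsilon=\varepsilon',\qquad s=\frac{s_0}{9\ell^5(1+\log_2n)}\ge\frac r{\ell^8}.
\]
Then $|u_j|\le32\lambda/\sqrt\ell\le\lambda/2$ for all $j$. The point $z=y^\lambda+u$ therefore satisfies $z\ge(\eta/2)\one$. As $x\le2n^3\one$, we get $x\le n^6z$. Again $z_i=x_i$ on a set of rank greater than $s$.

\smallskip
In both cases $z\le(n^2+1)\one$.
\end{proof}

\subsection{The freezing walk}

We return to the polyhedron $\mcp$.

\begin{prop}\label{prop:freeze}
Let $V$ be a slice space, let $E\subseteq V$ be a subspace, and let $x,z\in\mcp$ with $x-z\in V$. Let $T\subseteq[n]$ and $w\in\R^n$. Assume that
\begin{enumerate}[(a)]
\item $x\le n^6z$ on $T$, and both $x$ and $z$ are at most $w$ outside $T$;
\item every $u\in E$ vanishes wherever $z$ does, and satisfies $|u_i|\le z_i\|u\|/(2\Gamma)$ for $i\notin T$, where $\|u\|=\max\{|u_j|/z_j: j\in T,\ z_j>0\}$ and $\max\emptyset=0$.
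\end{enumerate}
Then there are a walk in $V$ of $O(n\ell^{10})$ steps from $x$ to a point $x'$, a point $z'\in\mcp\cap(z+E)$, and a slice space $V'\subseteq V$ containing $x'-z'$, such that
\[
\dim V'\le\dim V-\dim E+\ell^9,\qquad z'\le\Gamma z,\qquad x'\le n^6z'\ \text{ on }T,
\]
and such that $x'\le4nw$ and $z'\ge z/2$ outside $T$.
\end{prop}

\begin{proof}
By (b), any point of $z+E$ that lies between $0$ and $\Gamma z$ on $T$ lies between $z/2$ and $2z$ outside $T$. Such a point is feasible.

Start with $x'=x$ and $z'=z$, and proceed in rounds. Let $S=\{i\in T:x'_i=z'_i\}$, let $V'=\{u\in V:u_S=0\}$, and let $E'=E\cap V'$. Stop if $\dim E'<\ell^9$. Otherwise note that $z'>0$ on $T\setminus S$, because $x'\le n^6z'$ on $T$. By (b), the map $u\mapsto(u_i/z'_i)_{i\in T\setminus S}$ is injective on $E'$.

Apply Lemma~\ref{lem:round} to the image of this map. Undoing the scaling gives $y\in z'+E'$ with $n^{-2}z'\le y\le n^2z'$ on $T$. Now apply Lemma~\ref{lem:approach} in $V'$, with $v=y$ on $T$, $v=2w$ elsewhere, and $K=n^8$. After $O(n\ell)$ steps we have $x'\le2ny$ on $T$ and $x'\le4nw$ elsewhere. The second part of Lemma~\ref{lem:round} then supplies a new $z'$ with $x'\le n^6z'$ on $T$. This ends the round.

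Coordinates in $S$ do not change, so $S$ only grows. Each round reduces $\dim E'$ by a fraction of at least $\ell^{-8}$. Hence there are at most $\lceil\ell^9\rceil$ rounds. Each multiplies $z'$ on $T$ by at most $n^3$, so all the points $y$ and $z'$ are at most $\Gamma z$ on $T$. By the first paragraph they are feasible, and they obey the bounds we used outside $T$. Finally, $\dim V'\le\dim V-\dim E+\dim E'$.
\end{proof}

\section{Superlinear Convergence}\label{sec:conv}

We recall the statement of the first theorem.

\begin{rthmA}
For every LP, every $x^0\in\mcp$ and every $L\ge1$, there is a circuit walk of $O(n\sqrt L\log^{10}n)$ steps from $x^0$ to a point $x$ with $\gap(x)\le 2^{-L}\gap(x^0)$.
\end{rthmA}

\begin{proof}
Let $x^*$ be an optimal vertex. If $L>n^2$, walk to $x^*$ by Lemma~\ref{lem:trap}. Assume that $L\le n^2$ and $\gap(x^0)>0$, and put
\[
k=\lceil n/\sqrt L\rceil,\qquad \gamma=2^{-L}\gap(x^0).
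\]
By duality there is $\pi\ge0$ with $\gap(x)=\pi^\top x$ on $\mcp$, and $\pi_i=0$ whenever $x_i^*>0$.

Call an index $i$ \emph{trapped} at $x$ if $x_i\le5nx_i^*$. The walk runs in phases until the gap is at most $\gamma$. Every phase but the last will increase the number of trapped indices by at least $k$.

\smallskip
\emph{Setting up a phase.} Let $w$ be the current point, $T$ its set of trapped indices, and $U=[n]\setminus T$. Let $V$ be the slice space that fixes the indices $i\in T$ with $x_i^*=0$. The whole phase is a walk in $V$. Write $z^\sigma=(1-\sigma)x^*+\sigma w$, and define on $V$
\[
|u|_T^2=\sum_{i\in T,\ x_i^*>0}(u_i/x_i^*)^2,\qquad |u|_U^2=\sum_{i\in U}(u_i/w_i)^2.
\]
The sum of these two forms is positive definite. So $V$ has a basis $e_1,e_2,\dots$ that is orthogonal for both. Order it so that the ratios $a_j=|e_j|_U/|e_j|_T\in[0,\infty]$ are nonincreasing. Let $a=\min\{a_k,1\}$, with $a=0$ if $\dim V<k$. We use two subspaces.
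\begin{itemize}
\item If $a<1$, then $E=\spn(e_j:j\ge k)$ has codimension less than $k$ in $V$, and $|u|_U\le a|u|_T$ on $E$.
\item If $a>0$, then $C=\spn(e_1,\dots,e_k)$ has dimension $k$, and $a|u|_T\le|u|_U$ on $C$.
\end{itemize}
Put
\[
\sigma=\min\Big\{\tfrac12,\ \max\big\{\Gamma^2a,\ \gamma/\gap(w)\big\}\Big\},\qquad \tau=\sigma/\Gamma^3.
\]

\smallskip
\emph{Stage 1: a long descent in a small slice.} We reach a point $x\le2n\Gamma z^\sigma$. If $\sigma=1/2$, then $w$ itself will do. Otherwise $\sigma\ge\Gamma^2a$, and so $a<1$. We apply Proposition~\ref{prop:freeze} with $x=w$ and $z=z^\sigma$.

Condition (a) holds because $w\le10nz^\sigma$ on $T$ and $z^\sigma\le w$ on $U$. For (b), vectors of $V$ vanish wherever $z^\sigma$ does. Also $z^\sigma\le5nx^*$ on $T$, so for $u\in E$ and $i\in U$,
\[
\frac{|u_i|}{z_i^\sigma}\le\frac{|u|_U}\sigma\le\frac{|u|_T}{\Gamma^2}\le\frac{5n^{3/2}\|u\|}{\Gamma^2}\le\frac{\|u\|}{2\Gamma}.
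\]
We obtain $x'$, $z'$ and $V'$ with $\dim V'\le k+\ell^9$. On $U$ we have $x'\le4nw\le8nz'/\sigma$, so $x'\le(n^6/\sigma)z'$ in all coordinates. Lemma~\ref{lem:approach}, applied in $V'$, leads to a point $x\le2nz'\le2n\Gamma z^\sigma$. The stage takes
\[
O\big(n\ell^{10}+(k+\ell^9)\ln(1/\sigma)\big)
\]
steps.

\smallskip
\emph{Stage 2: a short descent in the whole space.} Since $z^\sigma\le\Gamma^3z^\tau$, Lemma~\ref{lem:approach} gives a point $x\le2nz^\tau$ after $O(n\ell^{10})$ steps. Now $\gap(x)\le2n\tau\gap(w)\le\sigma\gap(w)$. If $\gamma/\gap(w)\ge\Gamma^2a$, this is at most $\gamma$ and the walk ends. Otherwise $a>0$ and $\tau\le a/\Gamma$, and we continue.

\smallskip
\emph{Stage 3: trapping $k$ indices, one per step.} At this point $x\le4nx^*$ on $T$. Let
\[
R=\{i\in U:x_i>4nx_i^*\},\qquad \mu=\sum_{i\in R}x_i/w_i.
\]
On $R$, the bound $x\le2nz^\tau$ gives $x_i\le4n\tau w_i$. So initially $\mu\le4n^2\tau$. We will maintain $\mu\le12n^2\tau$.

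While $|U\setminus R|<k$, choose a nonzero $u\in C$ that vanishes on $U\setminus R$. It has $|u|_U>0$. Scale it and choose its sign so that
\[
\sum_{i\in R}|u_i|/w_i=a/n,\qquad\sum_{i\in R}u_i/w_i\le0.
\]
Then $|u|_T\le1/n$, so $|u|\le x^*/n$ coordinatewise outside $R$. Let $y=x+u+(x^*-x)/n$. Outside $R$ we have $y\ge0$ and $y-x\le2x^*/n$. On $R$ we have $y-x\le u$. Hence the function
\[
\varphi(g)=\sum_{i\in R}\frac{(1+1/n)g_i^--g_i^+}{w_i}
\]
satisfies $\varphi(y-x)\ge\varphi(u)\ge a/(2n^2)$.

Take a $\varphi$-step towards $y$, along a circuit $g$ and of length $\alpha$. Then
\[
\sum_{i\in R}g_i^-/w_i\ \ge\ \varphi(g)/2\ \ge\ a/(4n^3)\ >\ \mu.
\]
So $x+g$ is infeasible and $\alpha<1$. By \eqref{block}, the step sends a coordinate in $R$ to zero. Since $\varphi(g)>0$ and $\alpha g^-\le x$, the step increases $\mu$ by at most $\frac\alpha n\sum_{i\in R}g_i^-/w_i\le\mu/n$. Remove from $R$ every index that now has $x_i\le4nx_i^*$, and repeat.

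There are at most $k\le n$ such steps. So $\mu$ grows by a factor less than $3$, as required. A coordinate outside $R$ grows by at most $2x_i^*/n$ per step, so it ends at most $(4n+2)x_i^*$ and is trapped. Thus all of $T$ and at least $k$ indices of $U$ are trapped at the end of the phase. Trapped indices contribute nothing to $\pi^\top x$, and $x\le\mu w$ on $R$. Therefore $\gap(x)\le\mu\gap(w)\le\sigma\gap(w)$.

\smallskip
\emph{Counting.} There are at most $n/k+1\le\sqrt L+1$ phases. Each multiplies the gap by at most its own $\sigma$, and $\sigma\ge2^{-L}$. So the values $\ln(1/\sigma)$ sum to $O(L)$. The walk has
\[
O\big(\sqrt L\cdot n\ell^{10}+(k+\ell^9)L\big)=O\big(n\sqrt L\,\ell^{10}\big)
\]
steps, where we used $L\le n\sqrt L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
Let $x^0$ and $v$ be vertices. Delete the coordinates that vanish at both, which restricts us to a face. If $v_i=0$, let $1/c_i$ be the least positive value of coordinate $i$ at a vertex. Otherwise let $c_i=0$. Then $c^\top v=0$, every other vertex has value at least $1$, and $c^\top x^0\le n\rho$. Theorem~\ref{thm:conv} with $L=\log_2(2n\rho)$ leads to a point $x$ with $c^\top x<1$.

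While $x$ is not a vertex, some circuit $g$ has $\supp g\subseteq\supp x$. Since $c\ge0$, we can choose its sign so that $c^\top g\le0$ and $g$ has a negative entry. The step along $g$ shrinks the support of $x$. After at most $n$ such steps we are at a vertex of value less than $1$, which is $v$.
\end{proof}

For example, suppose that $\mcp$ has $m\ge2$ equations with integer data of encoding length at most $\alpha$. Two vertices involve at most $2m$ coordinates, and Cramer's rule gives $\log\rho=O(m(\alpha+\log m))$. So the circuit diameter is $O(m^{3/2}\sqrt{\alpha+\log m}\,\log^{10}m)$.

\section{Implications for the Circuit Radius}\label{sec:rad}

Let $\mcp$ be a polytope. For a nonempty face $F$, let $\supp F$ be the set of coordinates that do not vanish identically on $F$. The \emph{analytic center} of $F$ is the point $z\in F$ that maximizes $\sum_{i\in\supp F}\ln z_i$. Its optimality condition says that
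\begin{equation}\label{center}
\sum_{i\in\supp F}x_i/z_i=|\supp F|\quad\text{for all }x\in F.
\end{equation}
In particular $x\le nz$ on $F$. We construct a chain of faces along which few coordinates of the center drop substantially.

\begin{lem}\label{lem:face}
Let $F$ be a face of dimension $r\ge1$ with analytic center $z$. There are a nonempty proper face $F'$ of $F$, with analytic center $z'$, and a set $M\subseteq\supp F$ with $|M|\le4n/r$, such that
\[
\supp F\setminus M\subseteq\supp F'\qquad\text{and}\qquad\sum_{i\in\supp F\setminus M}\ln(z'_i/z_i)\ge-5n/r.
\]
\end{lem}

\begin{proof}
Work in the coordinates of $\supp F$, scaled so that $z=\one$. Let $\Pi$ be the orthogonal projection onto the direction space of $F$. Let $\Pi_{jj}$ be its largest diagonal entry, which is at least $r/n$. Put $\Delta=-\Pi e_j/\Pi_{jj}$. Then $\Delta_j=-1$, and $|\Delta_i|\le1$ for all $i$ because $\Pi$ is positive semidefinite. Also $\sum_i\Delta_i^2=1/\Pi_{jj}\le n/r$, and $\sum_i\Delta_i=0$ by \eqref{center}.

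So $p=\one+\Delta$ lies in the face $F'=\{x\in F:x_j=0\}$. Let $M=\{i:\Delta_i<-1/2\}$. Then $|M|\le4n/r$, and $p>0$ outside $M$. Since $\sum_{i\notin M}\Delta_i\ge0$,
\[
\sum_{i\notin M}\ln p_i\ge\sum_{i\notin M}(\Delta_i-\Delta_i^2)\ge-n/r.
\]
Applying \eqref{center} to $F'$ gives
\[
\sum_{i\notin M}\ln(p_i/z'_i)\le\sum_{i\notin M}(p_i/z'_i-1)\le|M|\le4n/r.
\]
Subtracting the second bound from the first proves the lemma.
\end{proof}

Iterate Lemma~\ref{lem:face} to get faces $\mcp=F_0\supset F_1\supset\cdots$ that end in a vertex $v$. Let $r_k$ be the dimension of $F_k$, let $z^k$ be its analytic center, and let $M_k$ be the set from the lemma. For $a<b$, define the \emph{weight} $W(a,b)=\sum_{a\le k<b}n/r_k$. The dimensions are distinct, so the whole chain has weight at most $n(1+\ell)$.

\begin{lem}\label{lem:few}
The set $U=\{i:z_i^b<z_i^a/4\}$ has size $O(W(a,b)\,\ell)$.
\end{lem}

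\begin{proof}
Write $W=W(a,b)$. Let $M$ be the union of the sets $M_k$ with $a\le k<b$. These sets have total size at most $4W$. For $i\in N=\supp F_a\setminus M$, put $q_i=z_i^b/z_i^a>0$.

Add up the inequalities of Lemma~\ref{lem:face} for $a\le k<b$. An index $i\in N$ contributes $\ln q_i$. An index of $M$ that lies in $m_i$ of the sets $M_k$ contributes on at most $m_i+1\le2m_i$ runs of consecutive values of $k$. Each run telescopes to at most $\ell$, since $z^{k'}\le nz^k$ for $k'\ge k$. Hence
\[
\sum_{i\in N}\ln q_i\ge-5W-8W\ell.
\]
Also $\sum_{i\in N}(q_i-1)\le|M|\le4W$, by \eqref{center} for $F_a$. So $\sum_{i\in N}(q_i-1-\ln q_i)\le9W+8W\ell$. Every term is nonnegative, and it exceeds $1/2$ when $q_i<1/4$. This bounds $|U\cap N|$, and the rest of $U$ lies in $M$.
\end{proof}

We can now prove the second theorem, which we restate.

\begin{rthmB}
Every polytope described with $n$ inequalities has a vertex that can be reached from every feasible point by a circuit walk of $O(n^{3/2}\log^{11}n)$ steps.
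\end{rthmB}

\begin{proof}
We show that the vertex $v$ constructed above has this property. Each index $k$ with $r_k\ge\sqrt n$ has weight at most $\sqrt n$. So these indices can be grouped into $O(\sqrt n\,\ell)$ intervals $[a,b)$, each of weight at most $2\sqrt n$. We claim that from any $x\in F_a$ we can reach $F_b$ in $O(n\ell^{10})$ steps.

Let $V$ be the direction space of $F_a$, which is a slice space. Let $U$ be the set from Lemma~\ref{lem:few}, so that $|U|=O(\sqrt n\,\ell)$. Apply Proposition~\ref{prop:freeze} with
\[
z=z^b,\qquad T=[n]\setminus U,\qquad w=nz^a,\qquad E=\{u\in V:u_U=0\}.
\]
Condition (a) holds because $x$ and $z^b$ are at most $nz^a$, and $nz^a\le4nz^b$ on $T$. Condition (b) holds because vectors of $E$ vanish on $U$, and every zero of $z^b$ lies in $U$ or outside $\supp F_a$.

We obtain $x'$, $z'$ and $V'$ with $\dim V'\le|U|+\ell^9$ and $x'\le n^6z'$ outside $U$. Lemma~\ref{lem:trap}, applied in $V'$, takes $O((|U|+\ell^9)(|U|+1)\ell)=O(n\ell^{10})$ steps. It ends at a point that is at most $2nz'\le2n\Gamma z^b$. This point vanishes wherever $z^b$ does, so it lies in $F_b$. The claim follows.

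After all the intervals we are in a face of dimension less than $\sqrt n$ that contains $v$. Lemma~\ref{lem:trap}, with $U=[n]$, reaches $v$ in $O(n^{3/2}\ell)$ more steps.
\end{proof}

We close by noting what separates these results from a general diameter bound. Inside a frozen slice, inequalities that are slack at the intermediate target can still stop the walk, one after another, as they do in the polygons of \cite{BDF,BNS}. Theorem~\ref{thm:conv} pays for this with the number of bits. Theorem~\ref{thm:rad} avoids it by choosing faces for which few inequalities can interfere. Neither option is available for an arbitrary vertex of a polyhedron with arbitrary real data, and a near-linear bound in that setting remains open.

\end{document}
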